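\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Long Time Behavior of Elastic Membranes without Nash--Moser Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shao's two theorems on a closed membrane moving under surface tension and the pressure of an enclosed gas. With damping, a solution starting near the unit sphere converges exponentially to a unit sphere. Without damping, a solution starting $\varepsilon$-close to the sphere exists for a time $c/\varepsilon$, which improves the known bound $\varepsilon^{-1/6}$. The equation becomes a symmetrizable hyperbolic system once the normal vector is treated as an unknown, and both theorems then follow from one energy inequality.
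\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Equation and the Main Results}
In the model of Notz \cite{Notz}, with the damping term added by Shao \cite{Shao}, a spherical membrane filled with an ideal gas is a family of embeddings $u(t):S^2\to\R^3$ solving
\begin{equation}\label{EQ}
\frac{\partial^2u}{\partial t^2}+b\frac{\partial u}{\partial t}
=\frac{d\mu(u)}{d\mu_0}\left(-H(u)+\frac{\kappa}{\Vol(u)}\right)N(u),
\qquad u(0)=u_0,\quad\partial_tu(0)=u_1.\tag{EQ}
\end{equation}
Here $b\geq0$ is a constant, and $\mu(u)$, $N(u)$, $H(u)$, $\Vol(u)$ are the area measure, the outward unit normal, the sum of the principal curvatures and the enclosed volume. We denote by $i_0$ the standard embedding, put $\mu_0=\mu(i_0)$, and take $\kappa=8\pi/3$. Then $i_0\circ\varphi+a$ is a static solution for every diffeomorphism $\varphi$ of $S^2$ and every $a\in\R^3$.

Shao proved that this family is stable when $b>0$, and bounded the lifespan from below when $b=0$. We prove both results in a stronger form. For an integer $n$, write
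$$
\cD_n=\|u_0-i_0\|_{H^n}+\|u_1\|_{H^n}.
$$

\begin{theorem}\label{Thm1}
Let $0<\beta\leq b/2$ and $\beta(b-\beta)<4$. There is an $\varepsilon_0=\varepsilon_0(b,\beta)>0$ such that, if $n\geq8$, $u_0,u_1\in H^n$ and $\cD_8<\varepsilon_0$, then \eqref{EQ} has a unique solution
$$
u\in C^1([0,\infty);H^{n-1})\cap C^3([0,\infty);H^{n-3}),
$$
and every $u(t)$ is a $C^2$ embedding. There are a $C^{n-5}$ diffeomorphism $\varphi$ of $S^2$ and a vector $a\in\R^3$ with
$$
\|u(t)-(i_0\circ\varphi+a)\|_{H^{n-3}}\leq C_ne^{-\beta t}\cD_n,
\qquad
|a|+\|\varphi-\mathrm{id}\|_{C^{n-5}}\leq C_n\cD_n,
$$
where $C_n$ depends only on $n,b,\beta$.
\end{theorem}

\begin{theorem}\label{Thm2}
Let $b=0$. There are $\varepsilon_0,c>0$ such that, if $n\geq8$, $u_0,u_1\in H^n$ and $\cD_8\leq\varepsilon<\varepsilon_0$, then \eqref{EQ} has a unique solution
$$
u\in C^1([0,c/\varepsilon];H^{n-1})\cap C^3([0,c/\varepsilon];H^{n-3}).
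$$
Every $u(t)$ is a $C^2$ embedding, and
$$
\|\partial_tu(t)\|_{H^{n-3}}\leq C_n\cD_n,
\qquad
\|u(t)-i_0\|_{H^{n-3}}\leq C_n(1+t)\cD_n.
$$
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Shao}. The first of those assumes $\cD_{41}$ small and gives estimates in $H^{n-8}$ and $C^{n-10}$, with $\beta=b/3$ for $b<2$ and $\beta=(b-\sqrt{b^2-4})/3$ for $b\geq2$. This rate is admissible here, since $\beta\leq b/3$ and $b\beta\leq4/3$. The second assumes $\cD_{24}\leq\varepsilon$ and gives a lifespan of order $\varepsilon^{-1/6}$, the class $C^3_tH^{n-3}$, and a bound $C(1+t)^3\varepsilon$ in $H^{21}$. The $C^k$ regularity stated in both follows from Sobolev embedding.

We read the higher order estimates of \cite{Shao} with the factors $C_ne^{-\beta t}$ and $C_n$ multiplying all of $\cD_n$. The constant $C$ in the $H^{21}$ bound is announced there but not displayed. It becomes $1$ if the $H^{24}$ norm is multiplied by a suitable constant.
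\end{remark}

\begin{remark}
The factor $1+t$ in Theorem \ref{Thm2} is attained by uniform translations of $i_0$. We make no claim about what happens after time $c/\varepsilon$.
\end{remark}

\subsection{Idea of the Proof}
The force in \eqref{EQ} is normal to the surface, so the equation is a wave equation in only one direction out of three. Energy estimates for $u$ appear to lose a derivative, and for this reason \cite{Notz} and \cite{Shao} use Nash--Moser theorems. Two observations make this unnecessary.

The first concerns existence. Regard the velocity $v$ and the normal $N$ as unknowns alongside $u$. The resulting first order system has an explicit symmetrizer. Its only constraints, $N\cdot du=0$ and $|N|=1$, are conserved identically.

The second concerns long times. Write the force as $FN$, and estimate only $v$ and $F$, which vanish on \emph{every} static solution. Up to quadratic errors, $F$ solves a damped wave equation with a positive operator, while the tangential divergence, the curl and the mean of $v$ solve $(\partial_t+b)W=0$. These three quantities and $\partial_tF$ determine $v$ through an elliptic system. We obtain an energy $E$ with
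$$
E'+\beta E\leq CE^2.
$$
This gives exponential decay when $\beta>0$, and a bound up to time $c/\varepsilon$ when $b=\beta=0$. The limit sphere is found at the end, by integrating $v$ in time.

\subsection{Outline of the Paper}
Section \ref{Sec2} fixes a way of counting derivatives. Sections \ref{Sec3} and \ref{Sec4} carry out the two observations, and Section \ref{Sec5} combines them. No result of \cite{Notz} or \cite{Shao} is used. Apart from textbook facts about Sobolev spaces, the Laplacian on $S^2$ and the geometry of surfaces, we quote only Alexandrov's theorem, which identifies the limit.

\subsection{Comparison with Earlier Work}
Notz \cite{Notz} proved local well-posedness and a lifespan of order $\log(1/\varepsilon)$. He also derived wave equations for the normal velocity and the second fundamental form, and conservation laws which underlie our identities for the curl and the mean of $v$. Yan \cite{Yan} studied a variant with a central force, again by Nash--Moser iteration.

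The closest work is \cite{Shao}. Its proof combines the theorem of Baldi and Haus \cite{BH} with Notz's linear theory, with spectral perturbation theory, and with a chart on the diffeomorphism group in which the limit is solved for. From it we take the role of the stability of the sphere, and the idea of differentiating with powers of the linearized operator. Appendix B of \cite{Shao} points out that an existence proof based on Notz's geometric unknowns would have to propagate the Gauss--Codazzi equations. Our choice of unknowns avoids this.

Other ingredients have precedents elsewhere. LeFloch and Smoczyk \cite{LS} wrote a different hyperbolic mean curvature flow, with purely normal velocity, as a first order system. Kov\'acs, Li and Lubich \cite{KLL} treat the normal as an independent unknown for the parabolic flow. The substitution in our symmetrizer is a variant of Alinhac's good unknown \cite{Alinhac}. Energies built from curvature and vorticity were used by Shatah and Zeng \cite{SZ} for the free boundary Euler equations. The passage from a symmetrizer to a solution is classical \cite{Majda}, \cite[Chapter 16]{Taylor}; we include it because our system has a nonlocal term.

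\section{Functional Settings}\label{Sec2}
\subsection{Notation}
Let $Z_i(x)=e_i\times x$, $i=1,2,3$, be the rotation fields of the round sphere $(S^2,g_0)$, and let $Z_i^\flat$ be the dual 1-forms. The $Z_i$ are divergence free, their brackets are constant combinations of themselves, and
$$
d\phi=(Z_i\phi)Z_i^\flat,\qquad\Delta:=\Delta_{g_0}=Z_iZ_i,\qquad[\Delta,Z_i]=0.
$$
Repeated indices are summed. We write $Z^\alpha$ for a product of $|\alpha|$ of these fields, and $Z^{\leq r}\phi$ for the list of all $Z^\alpha\phi$ with $|\alpha|\leq r$. The inner product of $L^2(\mu_0)$ is $\langle\cdot,\cdot\rangle$, the supremum norm is $|\cdot|_\infty$, and the $H^s$ norm is $\|\phi\|_s=\|Z^{\leq s}\phi\|_{L^2(\mu_0)}$. We use the embedding $H^{s+2}\subset C^s$ and the Moser and interpolation inequalities \cite[Chapter 13]{Taylor}
\begin{equation}\label{Moser}
\|Z^{\alpha_1}z\cdots Z^{\alpha_r}z\|_0\leq C|z|_\infty^{r-1}\|z\|_{|\alpha_1|+\dots+|\alpha_r|},
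\qquad
\|z\|_l\leq C\|z\|_0^{1-l/k}\|z\|_k^{l/k}\quad(0\leq l\leq k).
\end{equation}
Here $z$ may be vector valued, and each factor stands for any one of its components.

For a map $u$ that is $C^1$-close to $i_0$, and hence an embedding, we put
$$
w=u-i_0,\qquad p=\frac{\kappa}{\Vol(u)}.
$$
Thus $p=2$ at $i_0$. The differential of $\Vol$ is $\eta\mapsto\int\eta\cdot N(u)\,d\mu(u)$, so $p$ is a Lipschitz function of $u$ for the $L^2$ distance.

Constants $C$ may depend on $b$, $\beta$ and the number of derivatives being estimated. \emph{Smallness conditions never depend on that number.}

\subsection{Function Theoretic Lemmas}
Assume that $\|w\|_4$ is small, so that $|Z^{\leq2}w|_\infty$ is small. Let $y$ be a vector valued function and put $z=(Z^{\leq2}w,y)$. A \emph{monomial of weight $l$} is a product
$$
c(x,Z^{\leq2}w,p)\,Z^{\alpha_1}z\cdots Z^{\alpha_r}z,\qquad r\geq0,\quad|\alpha_1|+\dots+|\alpha_r|=l,
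$$
where $c$ is a fixed smooth function. We write $\cO_k[y]$ for a finite sum of terms
$$
\omega_0\prod_{j=1}^q\int_{S^2}\omega_j\,d\mu_0,\qquad q\geq0,
$$
in which the $\omega_j$ are monomials whose weights add up to at most $k$, and which together contain exactly one factor coming from $y$. With exactly two such factors we write $\cO_k[y,y]$. The same symbols denote finite lists of such sums. The chain rule gives three rules.
\begin{itemize}
\item[(R1)] Applying $Z_i$ raises $k$ by at most one.
\item[(R2)] If $y'=\cO_l[y]$, then $\cO_k[y']=\cO_{k+l}[y]$. If $y'=\cO_l[y,y]$, then $\cO_k[y']=\cO_{k+l}[y,y]$.
\item[(R3)] Let $u$ depend on $t$, and let $y$ include $Z^{\leq2}\partial_tu$. If an operator has the form $\cP\phi=\cO_k[\phi]$, and if $\phi=\cO_l[y]$, then $(\partial_t\cP)\phi=\cO_{k+l}[y,y]$.
\end{itemize}
In (R3), the time derivative falls on $Z^{\leq2}w$ or on $p$, and both $\partial_tZ^{\leq2}w$ and $\partial_tp$ are $\cO_0[y]$.

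\begin{lemma}\label{Count}
For $k\geq2$,
$$
\|\cO_k[y]\|_0\leq C\big(\|y\|_k+|y|_\infty\|w\|_{k+2}\big),
\qquad
\|\cO_k[y,y]\|_0\leq C|y|_\infty\big(\|y\|_k+|y|_\infty\|w\|_{k+2}\big).
$$
\end{lemma}
\begin{proof}
By homogeneity we may assume $|y|_\infty=1$, so that $|z|_\infty\leq C$. By \eqref{Moser}, a monomial of weight $l\leq k$ has $L^2$ norm at most $C(1+\|z\|_k)^{l/k}$. Each term is therefore bounded by $C(1+\|z\|_k)$. Finally, $1=|y|_\infty\leq C\|y\|_k$.
\end{proof}

\begin{lemma}\label{Elliptic}
Consider a linear operator, possibly between vector valued functions, of the form
\begin{equation}\label{Form}
\cP\phi=c_{ij}(x,Z^{\leq1}w,p)Z_iZ_j\phi+\cO_0[Z^{\leq1}\phi].
\end{equation}
If $\|\phi\|_2\leq C\|\cP\phi\|_0$ for all $\phi\in H^2$, then for every $l\geq0$
$$
\|\phi\|_{l+2}\leq C\|\cP\phi\|_l+\big\|\cO_l[Z^{\leq1}\phi]\big\|_0.
$$
\end{lemma}
\begin{proof}
Apply the hypothesis to $Z^\alpha\phi$ for $|\alpha|\leq l$. It suffices to check that $[Z^\alpha,\cP]\phi=\cO_l[Z^{\leq1}\phi]$. For the second term of \eqref{Form}, both halves of the commutator have this form. For the first term, note that $[Z^\alpha,Z_iZ_j]$ has order at most $l+1$, and that the first derivatives of $c_{ij}$ have weight zero.
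\end{proof}

\section{Tame Estimate I: Local Solutions}\label{Sec3}
\subsection{The Normal as an Unknown}
Let $U=(u,v,N):S^2\to\R^9$ be $C^1$-close to $U_*=(i_0,0,i_0)$. For the moment $N$ is unrelated to $u$. In a positively oriented chart, $\partial_1u,\partial_2u,N$ is a basis of $\R^3$. Define vectors $\tau^1,\tau^2$ and scalars $J,f$ by
$$
\tau^k\cdot\partial_lu=\delta^k_l,\qquad\tau^k\cdot N=0,\qquad
J=\frac{\det(\partial_1u,\partial_2u,N)}{\sqrt{\det g_0}},\qquad f=p-\tau^k\cdot\partial_kN.
$$
Consider the following system, which does not depend on the chart:
\begin{equation}\label{SYS}
\partial_tu=v,\qquad\partial_tv=-bv+JfN,\qquad\partial_tN=-(N\cdot\partial_kv)\tau^k.
\end{equation}
Every solution satisfies
$$
\partial_t(N\cdot\partial_lu)=-N\cdot\partial_lv+N\cdot\partial_lv=0,\qquad\partial_t|N|^2=0.
$$
Hence, if $N=N(u)$ initially, then $N=N(u)$ at all times. In that case $J=d\mu(u)/d\mu_0$ and $\tau^k\cdot\partial_kN=H(u)$, so $u$ solves \eqref{EQ}. Conversely, if $u$ solves \eqref{EQ}, then differentiating $N\cdot\partial_lu=0$ and $|N|=1$ in $t$ shows that $(u,\partial_tu,N(u))$ solves \eqref{SYS}.

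The right side of \eqref{SYS} is a smooth function of $(x,U,dU,p)$. For a covector $\xi$ and a vector $\dot U=(\dot u,\dot v,\dot N)\in\R^9$, let $B(\xi)\dot U$ be its derivative with respect to the argument $dU$ in the direction $\xi\otimes\dot U$.

\begin{lemma}\label{Sym}
There is a positive definite symmetric matrix $A$, depending smoothly on $(x,U,dU,p)$, such that $AB(\xi)$ is symmetric for every $\xi$.
\end{lemma}
\begin{proof}
Put $\zeta=\xi_k\tau^k$ and
$$
\tilde v=\dot v-(\tau^k\cdot\dot u)\partial_kv,\qquad
\tilde N=\dot N-(\tau^k\cdot\dot u)\partial_kN-f\dot u.
$$
In the direction $\xi\otimes\dot U$, the derivative of $\tau^k$ is $-(\tau^k\cdot\dot u)\zeta$ and that of $J$ is $J\,\zeta\cdot\dot u$. Therefore
$$
B(\xi)\dot U=\big(0,\;-J(\zeta\cdot\tilde N)N,\;-(N\cdot\tilde v)\zeta\big).
$$
The linear map $\dot U\mapsto(\dot u,\tilde v,\tilde N)$ is invertible, and it fixes every vector with $\dot u=0$. Define $A$ by $A\dot U\cdot\dot U=|\dot u|^2+|\tilde v|^2+J|\tilde N|^2$. For a second vector $\dot U'$ we get
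$$
AB(\xi)\dot U\cdot\dot U'=-J(\zeta\cdot\tilde N)(N\cdot\tilde v')-J(N\cdot\tilde v)(\zeta\cdot\tilde N'),
$$
which is symmetric in $\dot U$ and $\dot U'$.
\end{proof}

\subsection{Existence and Uniqueness}
Fix $\delta_0>0$ so small that the above applies whenever $\|U-U_*\|_5\leq\delta_0$.

\begin{proposition}\label{Local}
(A) There is a $\delta_1\in(0,\delta_0)$ such that, if $s\geq5$, $U_0\in H^s$ and $\|U_0-U_*\|_5\leq\delta_1$, then \eqref{SYS} has a solution $U\in C([0,1];H^s)$ with $U(0)=U_0$ and $\|U-U_*\|_5<\delta_0$.

(B) Two solutions on a time interval which satisfy $\|U-U_*\|_5\leq\delta_0$ and agree at one time are equal.
\end{proposition}
\begin{proof}
Put $Y=U-U_*$ and substitute $dY=(Z_iY)Z_i^\flat$. The system becomes $\partial_tY=G(x,Z^{\leq1}Y,p)$, where $G(x,0,2)=0$ and $\partial G/\partial(Z_iY)=B_i:=B(Z_i^\flat)$.

\textbf{Step 1: Uniform estimate.} For $0<\nu\leq1$, consider
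$$
\partial_tY=\nu\Delta Y+G,\qquad Y(0)=U_0-U_*.
$$
The map $Y\mapsto G$ is Lipschitz from $H^s$ to $H^{s-1}$ on bounded subsets of $\{\|Y\|_5\leq\delta_0\}$. For $t\leq1$, the operator $e^{\nu t\Delta}:H^{s-1}\to H^s$ has norm at most $C(\nu t)^{-1/2}$. The contraction principle gives a solution that is continuous in $H^s$ and smooth in $x$ for $t>0$. It continues as long as $\|Y\|_s$ stays bounded and $\|Y\|_5\leq\delta_0/2$.

For $|\alpha|\leq s$, the function $\eta=Z^\alpha Y$ satisfies
$$
\partial_t\eta=\nu\Delta\eta+B_iZ_i\eta+R,\qquad\|R\|_0\leq C\|Y\|_s.
$$
Indeed, by the chain rule, one term of $R$ is bounded by $C(|Z^{\leq1}Y|+|p-2|)$. Each of the others is a bounded function times a product as in \eqref{Moser}, with $z=Z^{\leq2}Y$ and at most $s-2$ derivatives in total. Since $A$ and $AB_i$ are symmetric, integration by parts with respect to $\mu_0$ gives
$$
\frac{d}{dt}\langle A\eta,\eta\rangle
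=\big\langle(\partial_tA-Z_i(AB_i)+\nu\Delta A)\eta,\eta\big\rangle+2\langle AR,\eta\rangle-2\nu\langle AZ_i\eta,Z_i\eta\rangle.
$$
The matrix in the first term is bounded, because $Y$ is bounded in $H^5\subset C^3$. The last term is nonpositive. Hence the energy $\cE_s=\sum_{|\alpha|\leq s}\langle AZ^\alpha Y,Z^\alpha Y\rangle\simeq\|Y\|_s^2$ obeys
\begin{equation}\label{LocalEnergy}
\cE_s(t)\leq e^{Ct}\cE_s(0),
\end{equation}
uniformly in $\nu$. The case $s=5$ gives a constant $C_*>1$ with the following property: if $C_*\|Y(0)\|_5\leq\delta_0/2$, then $\|Y(t)\|_5\leq C_*\|Y(0)\|_5$ for $t\leq1$. The solution then exists on $[0,1]$ and satisfies \eqref{LocalEnergy}.

\textbf{Step 2: The limit $\nu\to0$.} The solutions are bounded in $H^s$, and their time derivatives are bounded in $H^{s-2}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,1];H^{s-1})$. The limit solves \eqref{SYS} and is weakly continuous in $H^s$. It satisfies \eqref{LocalEnergy} by weak lower semicontinuity.

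\textbf{Step 3: Uniqueness.} Let $\eta$ be the difference of two solutions as in (B). Taylor's formula and the Lipschitz bound for $p$ give
$$
\partial_t\eta=B_iZ_i\eta+R,\qquad|R|\leq C\Big(|\eta|+\|\eta\|_0+\sum_i|Z_i\eta|^2\Big).
$$
For a scalar $\phi$ and a single field $Z=Z_i$, the identity $\int(Z\phi)^4d\mu_0=-3\int\phi\,(Z\phi)^2Z^2\phi\,d\mu_0$ yields $\|Z\phi\|_{L^4}^2\leq3\|\phi\|_0|Z^2\phi|_\infty$. Thus $\|R\|_0\leq C\|\eta\|_0$. As in Step 1, $|\frac{d}{dt}\langle A\eta,\eta\rangle|\leq C\langle A\eta,\eta\rangle$, which proves (B).

\textbf{Step 4: Continuity in $H^s$.} As $t\downarrow0$, we have $A(t)\to A(0)$ uniformly. So \eqref{LocalEnergy} gives $\limsup_{t\downarrow0}\|Y(t)\|\leq\|Y(0)\|$ for the Hilbert norm on $H^s$ defined by $A(0)$. With weak continuity, this proves strong continuity at $t=0$.

Everything above also applies backward in time, after enlarging $C_*$, since $A$ symmetrizes $-G$ as well. Take $\delta_1=\delta_0/(2C_*^2)$. We may then restart from any $Y(t_0)$ in either direction, and (B) gives continuity at $t_0$.
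\end{proof}

By the equation, a solution in $C_tH^s$ also lies in $C^1_tH^{s-1}\cap C^2_tH^{s-2}$. As $\partial_tu=v$, it follows that
\begin{equation}\label{Class}
u\in C^1_tH^s\cap C^3_tH^{s-2}.
\end{equation}

\section{Tame Estimate II: Elliptic Operators and Decay}\label{Sec4}
From now on $u$ solves \eqref{EQ}, $v=\partial_tu$, and $N,H,\mu$ are those of $u$. We write $g,h$ for the two fundamental forms and $J=d\mu/d\mu_0$. Put
$$
F=F(u)=J(p-H)=pJ+Jg^{kl}N\cdot\partial_k\partial_lu,
\qquad
y=(Z^{\leq2}v,\,Z^{\leq1}F).
$$
The equation reads $(\partial_t+b)v=FN$. We fix $\beta$ with
\begin{equation}\label{Beta}
0\leq2\beta\leq b,\qquad\beta(b-\beta)<4.
\end{equation}
This includes the case $b=\beta=0$.

\subsection{Two Elliptic Operators}
For a scalar function $\phi$, define
$$
L\phi=-J\big(\Delta_g\phi+|h|^2\phi\big)+\frac{p^2}{\kappa}J\int\phi\,d\mu+\frac{3}{\pi}N\cdot\int\phi N\,d\mu_0.
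$$
This operator is symmetric on $L^2(\mu_0)$, with quadratic form
\begin{equation}\label{QForm}
\langle L\phi,\phi\rangle=\int\big(|d\phi|_g^2-|h|^2\phi^2\big)d\mu+\frac{p^2}{\kappa}\Big(\int\phi\,d\mu\Big)^2+\frac{3}{\pi}\Big|\int\phi N\,d\mu_0\Big|^2.
\end{equation}
The last term of $L$ removes the kernel caused by translations. It vanishes for $\phi=F$, because
\begin{equation}\label{Momentum}
\int FN\,d\mu_0=\int(pN+\Delta_gu)\,d\mu=0.
\end{equation}

For $\eta:S^2\to\R^3$, define
$$
K\eta=\left(g^{kl}\partial_k\eta\cdot\partial_lu-p\,\eta\cdot N,\quad\frac{d(\eta\cdot du)}{d\mu_0},\quad\int\eta\,d\mu_0\right),
\qquad
P\eta=\big(F'(u)\eta,\;Z^{\leq1}K\eta\big).
$$
Here $F'(u)$ is the linearization of $F$, and the 2-form $d(\eta\cdot du)=\sum_id\eta^i\wedge du^i$ is divided by the round area form. The coefficients of $K$, and those of the second derivatives in $F$, involve only $x$, $Z^{\leq1}w$ and $p$. Hence both $L$ and $P$ have the form \eqref{Form}. Note that
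$$
Pv=(\partial_tF,W),\qquad\text{where }W:=Z^{\leq1}Kv.
$$

\begin{lemma}\label{Evolution}
We have
$$
\partial_t^2F+b\partial_tF+LF=\cO_0[y,y],\qquad(\partial_t+b)W=\cO_0[y,y].
$$
\end{lemma}
\begin{proof}
By the equation, $(\partial_t+b)(Pv)=P(FN)+(\partial_tP)v$. The last term is $\cO_0[y,y]$ by (R3), since $P\eta=\cO_0[Z^{\leq2}\eta]$. It remains to compute $P(FN)$.

Under a normal variation $\phi N$, the derivatives of $J$, $H$ and $p$ are respectively
$$
JH\phi,\qquad-\Delta_g\phi-|h|^2\phi,\qquad-\frac{p^2}{\kappa}\int\phi\,d\mu.
$$
With \eqref{Momentum}, this gives $F'(u)(FN)=-LF+HF^2$. Next, the first entry of $K(FN)$ is $(H-p)F=-F^2/J$. The second vanishes because $N\cdot du=0$, and the third vanishes by \eqref{Momentum}. Both $HF^2$ and $Z^{\leq1}(F^2/J)$ are $\cO_0[y,y]$.
\end{proof}

\begin{lemma}\label{Coercive}
Put $M=L-\beta(b-\beta)$. There is a $\delta>0$ such that, if $\|w\|_4\leq\delta$, then
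$$
\langle M\phi,\phi\rangle\simeq\|\phi\|_1^2,\qquad\|\phi\|_2\leq C\|L\phi\|_0,\qquad\|\eta\|_2\leq C\|P\eta\|_0.
$$
\end{lemma}
\begin{proof}
The coefficients of $L$, $P$ and \eqref{QForm} differ from their values at $i_0$ by at most $C\delta$ in the supremum norm. So it suffices to treat $u=i_0$.

There $L=-\Delta-2+6\Pi_0+4\Pi_1$, where $\Pi_l$ is the projection onto spherical harmonics of degree $l$. Its eigenvalue is $4$ for $l=0,1$, and $l(l+1)-2\geq4$ for $l\geq2$. In view of \eqref{Beta}, this proves the first two claims.

For the third, write $\eta=\sigma i_0+X$ with $X$ tangent. Since $F$ vanishes on all reparametrizations of $i_0$, we have $F'(i_0)X=0$. Hence
$$
K\eta=\Big(\mathrm{div}\,X,\ \mathrm{curl}\,X,\ \int\eta\,d\mu_0\Big),\qquad
L\sigma=-F'(i_0)\eta+\frac{3}{\pi}\,i_0\cdot\int(\eta-X)\,d\mu_0.
$$
There is no nonzero harmonic 1-form on $S^2$, so $\|X\|_2\leq C(\|\mathrm{div}\,X\|_1+\|\mathrm{curl}\,X\|_1)\leq C\|P\eta\|_0$. The second identity then gives $\|\sigma\|_2\leq C\|L\sigma\|_0\leq C\|P\eta\|_0$.
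\end{proof}

\subsection{The Energy Inequality}
Put $\Gamma_s=\|v\|_s+\|F\|_{s-1}$ and $F_\beta=\partial_tF+\beta F$. For an even integer $s=2m+2\geq4$, define $E_s\geq0$ by
$$
E_s^2=\|L^mF_\beta\|_0^2+\langle ML^mF,L^mF\rangle+\|W\|_{s-2}^2.
$$

\begin{proposition}\label{Energy}
After decreasing $\delta$, the following holds for every even $s\geq4$. Suppose that $(u,v,N)\in C_tH^{s+1}$ and $\|w\|_4\leq\delta$.

(A) We have $E_4\simeq\Gamma_4$, and
$$
E_s\leq C\big(\Gamma_s+\Gamma_4\|w\|_s\big),\qquad\Gamma_s\leq C\big(E_s+\Gamma_4\|w\|_s\big).
$$

(B) In the integrated sense,
$$
\frac{d}{dt}\big(e^{\beta t}E_s\big)\leq Ce^{\beta t}\,\Gamma_4\big(E_s+\Gamma_4\|w\|_s\big).
$$
\end{proposition}
\begin{proof}
Let $k=2m=s-2$. We have $|y|_\infty\leq C\Gamma_4$ and $\|y\|_k\leq C\Gamma_s$. By (R1) and (R2),
\begin{equation}\label{Powers}
L^j\phi=\cO_{2j-1}[Z^{\leq1}\phi]=\cO_{2j}[\phi]\qquad(j\geq1).
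\end{equation}

(A) Since $F_\beta$ and $W$ are $\cO_0[y]$, the functions $L^mF_\beta$, $Z^{\leq1}L^mF$ and $Z^{\leq k}W$ are all $\cO_k[y]$. Lemmas \ref{Count} and \ref{Coercive} give the bound for $E_s$.

For the converse, put $y'=(Z^{\leq1}v,F)$, so that $F=\cO_0[y']$ and $F_\beta=\cO_1[y']$. Apply Lemma \ref{Elliptic} to $L$ and to $P$. For $0\leq j<m$ we obtain
\begin{align*}
\|L^jF\|_{k-2j+1}&\leq C\|L^{j+1}F\|_{k-2j-1}+\|\cO_k[y']\|_0,\\
\|L^jF_\beta\|_{k-2j}&\leq C\|L^{j+1}F_\beta\|_{k-2j-2}+\|\cO_k[y']\|_0,\\
\|v\|_{k+2}&\leq C\big(\|F_\beta\|_k+\|F\|_k+\|W\|_k\big)+\|\cO_k[y']\|_0.
\end{align*}
The errors have weight $k$ because $Z^{\leq1}L^jF=\cO_{2j+1}[y']$, $Z^{\leq1}L^jF_\beta=\cO_{2j+2}[y']$ and $Z^{\leq1}v=\cO_0[y']$. Chaining these inequalities and using Lemma \ref{Count}, we find
$$
\Gamma_s\leq C\big(E_s+\Gamma_{s-1}+\Gamma_4\|w\|_s\big).
$$
Repeated use of Lemma \ref{Coercive} gives $\|F\|_1+\|F_\beta\|_0\leq CE_s$, and then $\|v\|_2\leq C\|Pv\|_0\leq CE_s$. Thus $\Gamma_2\leq CE_s$. The interpolation inequality $\Gamma_{s-1}\leq\theta\Gamma_s+C_\theta\Gamma_2$, with $\theta$ small, now gives the bound for $\Gamma_s$. For $s=4$, the term $\Gamma_4\|w\|_4$ is absorbed when $\delta$ is small. This is the only further restriction on $\delta$.

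(B) By Lemma \ref{Evolution}, $\partial_tF_\beta+(b-\beta)F_\beta+MF=Q$ with $Q=\cO_0[y,y]$. Put $\phi=L^mF$ and $\psi=L^mF_\beta$. Since $L$ commutes with $M$,
\begin{align*}
\partial_t\phi+\beta\phi&=\psi+R_1,&R_1&=(\partial_tL^m)F,\\
\partial_t\psi+(b-\beta)\psi&=-M\phi+R_2,&R_2&=L^mQ+(\partial_tL^m)F_\beta,\\
(\partial_t+b)Z^{\leq k}W&=R_3.
\end{align*}
By \eqref{Powers}, Lemma \ref{Evolution} and (R1)--(R3), we have $R_1=\cO_{k-1}[y,y]$ and $R_2,R_3=\cO_k[y,y]$. Lemma \ref{Count} and part (A) give
$$
\|R_1\|_1+\|R_2\|_0+\|R_3\|_0\leq C\Gamma_4\big(E_s+\Gamma_4\|w\|_s\big).
$$
The assumed regularity gives $\phi\in C_tH^2\cap C^1_tH^1$ and $\psi,Z^{\leq k}W\in C^1_tL^2$, so we may differentiate $E_s^2$. The terms $\langle M\phi,\psi\rangle$ cancel, and $b-\beta\geq\beta$. Therefore
$$
\frac12\frac{d}{dt}E_s^2+\beta E_s^2
\leq\langle M\phi,R_1\rangle+\langle\psi,R_2\rangle+\langle Z^{\leq k}W,R_3\rangle+\frac12\langle(\partial_tL)\phi,\phi\rangle.
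$$
By \eqref{QForm}, the first term on the right is at most $C\|\phi\|_1\|R_1\|_1$, and the last is at most $C\Gamma_4\|\phi\|_1^2$. Hence the right side is at most $C\Gamma_4E_s(E_s+\Gamma_4\|w\|_s)$, which proves (B).
\end{proof}

\section{Proof of Theorem \ref{Thm1} and Theorem \ref{Thm2}}\label{Sec5}
Both theorems follow from one statement.

\begin{proposition}\label{Main}
Assume \eqref{Beta}. There are $\varepsilon_0,c>0$ such that, if $n\geq8$, $u_0,u_1\in H^n$ and $\cD_8\leq\varepsilon<\varepsilon_0$, then \eqref{EQ} has a unique solution $u\in C^1(I;H^{n-1})\cap C^3(I;H^{n-3})$ on
$$
I=\Big\{t\geq0:\ \varepsilon\int_0^te^{-\beta t'}dt'\leq c\Big\}.
$$
It satisfies $\|w\|_4\leq\delta$, so it consists of $C^2$ embeddings, and
\begin{equation}\label{Decay}
\|v(t)\|_s+\|F(t)\|_{s-1}\leq Ce^{-\beta t}\cD_{s+1}\qquad(s\text{ even},\ 4\leq s\leq n-2).
\end{equation}
\end{proposition}
\begin{proof}
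Let $\delta_2=\min(\delta,\delta_1)$ and $c\leq1$. The data $U_0=(u_0,u_1,N(u_0))$ lie in $H^{n-1}$, and $\|U_0-U_*\|_5\leq C\varepsilon\leq\delta_2/2$ for small $\varepsilon_0$. Suppose that $T\in I$, and that \eqref{SYS} has a solution $U\in C([0,T];H^{n-1})$ with these data and with
\begin{equation}\label{Bootstrap}
\|U-U_*\|_5\leq\delta_2.
\end{equation}
Then $u$ solves \eqref{EQ}, and Proposition \ref{Energy} applies for even $s\leq n-2$. Since $F(i_0)=0$, the inequalities \eqref{Moser} give $\|F(u_0)\|_{s-1}\leq C\|u_0-i_0\|_{s+1}$. Hence $E_s(0)\leq C\cD_{s+1}$.

Take $s=4$ first. Then
$$
\frac{d}{dt}\big(e^{\beta t}E_4\big)\leq Ce^{-\beta t}\big(e^{\beta t}E_4\big)^2,\qquad E_4(0)\leq C\varepsilon.
$$
If $c$ is small, it follows that $\Gamma_4\leq CE_4\leq C\varepsilon e^{-\beta t}$ on $[0,T]$.

For general $s$, put $\Lambda=e^{\beta t}E_s+\varepsilon\|w\|_s$. Part (A) of Proposition \ref{Energy} now gives $\Gamma_s\leq Ce^{-\beta t}\Lambda$. Part (B), together with $\frac{d}{dt}\|w\|_s\leq\Gamma_s$, gives
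$$
\frac{d\Lambda}{dt}\leq C\varepsilon e^{-\beta t}\Lambda.
$$
By Gr\"onwall's inequality and the definition of $I$, we have $\Lambda\leq e^{C}\Lambda(0)\leq C\cD_{s+1}$. This proves \eqref{Decay} on $[0,T]$.

The case $s=6$ of \eqref{Decay} gives $\|v\|_6\leq C\varepsilon e^{-\beta t}$, and therefore $\|w\|_6\leq\varepsilon+Cc$. Since $\|N-i_0\|_5\leq C\|w\|_6$, we obtain
$$
\|U-U_*\|_5\leq C(\varepsilon+c)\leq\delta_2/2,
$$
provided $\varepsilon_0$ and $c$ are small. This choice does not depend on $n$.

Thus \eqref{Bootstrap} improves itself. By Proposition \ref{Local}(A), the solution extends for a unit of time from any moment at which \eqref{Bootstrap} holds. By continuity, it exists and satisfies \eqref{Bootstrap} on all of $I$. Its regularity is \eqref{Class} with $s=n-1$. Any other solution of \eqref{EQ} in the stated class gives a solution of \eqref{SYS} that is continuous in $H^5$. Since $\delta_2<\delta_0$, Proposition \ref{Local}(B) shows that the set of times at which the two agree is open as well as closed.
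\end{proof}

Below, $s$ is the even one of the numbers $n-3$ and $n-2$, so that $s\geq6$.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Decrease $\varepsilon_0$ so that $\varepsilon_0\leq c\beta$. Then $I=[0,\infty)$. By \eqref{Decay}, $u(t)$ converges in $H^s$ to a map $u_\infty$, with
$$
\|u(t)-u_\infty\|_s\leq Ce^{-\beta t}\cD_n,\qquad\|u_\infty-i_0\|_s\leq C\cD_n,\qquad F(u_\infty)=0.
$$
Since $\|u_\infty-i_0\|_4\leq\delta$, the map $u_\infty$ is an embedding. It is of class $C^4$ and has constant mean curvature $\kappa/\Vol(u_\infty)$.

Alexandrov's theorem \cite{Alexandrov} states that a closed connected embedded $C^2$ surface of constant mean curvature in $\R^3$ is a round sphere. The radius $r$ of our sphere satisfies $2/r=\kappa/(\frac43\pi r^3)=2/r^3$, so $r=1$. Its center is $a=u_\infty-N(u_\infty)$, whence $|a|\leq C\|u_\infty-i_0\|_{C^1}\leq C\cD_n$. Finally, $i_0\circ\varphi=u_\infty-a$ defines a diffeomorphism $\varphi$ of $S^2$. The bound for $\varphi-\mathrm{id}$ follows from $H^s\subset C^{n-5}$.
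\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Take $b=\beta=0$ in Proposition \ref{Main}. Then $I=[0,c/\varepsilon]$, and \eqref{Decay} gives $\|\partial_tu\|_{n-3}\leq C\cD_n$. Integration in time gives the bound for $u-i_0$.
\end{proof}

\end{document}
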